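# A one-line inequality for orthogonal matching pursuit under restricted isometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mo and Shen proved that orthogonal matching pursuit recovers every $K$-sparse vector in $K$ steps if $\delta_{K+1}<1/(\sqrt K+1)$, and that it can fail if $\delta_{K+1}=1/\sqrt K$. We give a simpler proof of the recovery theorem. Its core is one triangle inequality followed by Cauchy–Schwarz in the plane, and it reaches the known sharp condition $\delta_{K+1}<1/\sqrt{K+1}$. A single reflection gives the matching counterexamples. As a by-product, the same inequality gives the exact amplitude threshold for support recovery under $\ell_\infty$-bounded noise.

## 1. Setting and results

Let $A$ be a real or complex $m\times n$ matrix with adjoint $A^*$. Its columns need not be normalized. We write $\|\cdot\|$ for the Euclidean norm, $u_S$ for the restriction of a vector to an index set $S$, and $A_S$ for the corresponding column submatrix. A vector is *$s$-sparse* if it has at most $s$ nonzero entries. The *restricted isometry constant* $\delta_s$ is the least $\delta\ge0$ such that

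$$
(1-\delta)\|u\|^2\le\|Au\|^2\le(1+\delta)\|u\|^2\qquad\text{for all $s$-sparse }u. \tag{1}
$$

Given $y$, *orthogonal matching pursuit* (OMP) starts with $\Omega=\emptyset$ and $\hat x=0$. Each step does the following.

1. Compute $g=A^*(y-A\hat x)$, and add to $\Omega$ an index $j$ that maximizes $|g_j|$.
2. Replace $\hat x$ by a minimizer of $\|y-Au\|$ over vectors $u$ supported in $\Omega$.

By the normal equations, $g$ vanishes at all previously chosen indices. Throughout, $K\ge1$ is an integer.

**Theorem 1 (recovery).** *Suppose $\delta_{K+1}<1/\sqrt{K+1}$. Then OMP recovers every $K$-sparse $x$ from $y=Ax$ in $K$ steps, however ties are broken.*

**Theorem 2 (failure).** *For every $\delta\in[1/\sqrt{K+1},1)$ there are a real matrix $A$ with $\delta_{K+1}=\delta$ and a $K$-sparse $x$ such that OMP can fail to recover $x$ from $Ax$ in $K$ steps. If $\delta>1/\sqrt{K+1}$, it fails however ties are broken.*

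Since

$$
\frac1{\sqrt K+1}<\frac1{\sqrt{K+1}}<\frac1{\sqrt K},
$$

these statements contain both theorems of Mo and Shen [1]: recovery when $\delta_{K+1}<1/(\sqrt K+1)$, and a counterexample with $\delta_{K+1}=1/\sqrt K$ for each $K\ge2$.

### Previous results

Davenport and Wakin [2] proved recovery for $\delta_{K+1}<1/(3\sqrt K)$. Mo and Shen [1], and independently Wang and Shim [3], reached $1/(\sqrt K+1)$. Both papers gave counterexamples at $1/\sqrt K$, confirming a conjecture of Dai and Milenkovic [4]. Chang and Wu [5] improved the sufficient bound to $(\sqrt{4K+1}-1)/(2K)$ for matrices with unit columns.

The sharp statements above are also known. Theorem 1 is due to Mo [6]. Counterexamples throughout $[1/\sqrt{K+1},1)$, for $K\ge2$, are due to Wen, Zhu and Li [7]. Wen, Zhou, Wang, Tang and Mo [8] extended Mo's result to noisy data.

### What is new

The main contribution is the proof of Theorem 1 in Section 2, specifically the chain (3). It uses fewer estimates than the proof of the weaker theorem in [1], and it removes the parameter calculation used for the sharp theorem in [6]. Section 3 proves Theorem 2 with a matrix whose spectrum is known by construction. Section 4 compares the proofs and credits the ingredients. Section 5 treats noise and is not needed for the rest. No result from the literature is assumed beyond elementary linear algebra.

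## 2. Proof of Theorem 1

Put $\delta=\delta_{K+1}$ and $T=\operatorname{supp}x$. We show that if $\Omega\subsetneq T$, then the next index $j$ lies in $T\setminus\Omega$.

The error $z=x-\hat x$ is nonzero and supported in $T$, and $g=A^*Az$. Let $U=T\cup\{j\}$. The self-adjoint matrix $I-A_U^*A_U$ maps $z_U$ to $(z-g)_U$, and by (1) its eigenvalues lie in $[-\delta,\delta]$. Hence

$$
\|(z-g)_U\|\le\delta\|z\|. \tag{2}
$$

In particular $g\neq0$, so $g_j\ne0$ and $j\notin\Omega$. If $j\notin T$, we get the contradiction

$$
\boxed{\ \|z\|\ \le\ \|(z-g)_T\|+\sqrt K\,|g_j|\ \le\ \sqrt{K+1}\,\|(z-g)_U\|\ <\ \|z\|.\ } \tag{3}
$$

The first inequality is the triangle inequality, since $\|g_T\|\le\sqrt K|g_j|$ by the choice of $j$. The second is Cauchy–Schwarz in $\mathbb R^2$, since $z_j=0$ gives $\|(z-g)_U\|^2=\|(z-g)_T\|^2+|g_j|^2$. The third is (2) with $\sqrt{K+1}\,\delta<1$.

Thus from step $|T|$ through step $K$ we have $T\subseteq\Omega$ and $|\Omega|\le K$. Least squares then gives $A\hat x=Ax$, and (1) gives $\hat x=x$. ∎

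## 3. Proof of Theorem 2

In $\mathbb R^{K+1}$, the distinct vectors

$$
x=(1,\dots,1,0),\qquad w=\frac{(-1,\dots,-1,K)}{\sqrt{K+1}}
$$

both have norm $\sqrt K$. So the reflection $H$ in the hyperplane $(x-w)^\perp$ sends $x$ to $w$. For $0\le\delta<1$, let

$$
A=(I+\delta H)^{1/2}.
$$

The eigenvalues of $A^*A$ are $1\pm\delta$, so $\delta_{K+1}=\delta$. With $t=\delta/\sqrt{K+1}$, the first step of OMP computes

$$
A^*Ax=x+\delta w=(1-t,\dots,1-t,\,Kt). \tag{4}
$$

Here $1-t>0$, and $Kt-(1-t)=\sqrt{K+1}\,\delta-1$. So the wrong index $K+1$ is a maximizer if $\delta\ge1/\sqrt{K+1}$, and it is the only maximizer if this inequality is strict. Once it is chosen, the remaining $K-1$ steps cannot select all $K$ indices of the support. ∎

## 4. Comparison and credit

The simplest earlier proofs I know are [1] for the bound $1/(\sqrt K+1)$ and [6] for the sharp bound.

**The proof in [1]** makes two separate estimates and compares them. Off the support, it quotes Candès's restricted orthogonality lemma to get $|g_j|\le\delta\|z\|$. On the support, it combines the lower isometry bound, an expansion of $\|Az\|^2$, Hölder's inequality and the $\ell_1$–$\ell_2$ inequality:

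$$
(1-\delta)\|z\|^2\le\|Az\|^2=\sum_{i\in T}z_ig_i\le\|z\|_1\|g_T\|_\infty\le\sqrt K\,\|z\|\,\|g_T\|_\infty .
$$

**The proof in [6]** keeps this upper bound for $\|Az\|^2$. It then introduces $\tau=\pm(\sqrt{K+1}-1)/\sqrt K$ and proves the identity

$$
\|A(z+\tau e_j)\|^2-\|A(\tau^2z-\tau e_j)\|^2=(1-\tau^4)\bigl(\|Az\|^2\pm\sqrt K\,g_j\bigr),
$$

where $e_j$ is a coordinate vector. It applies (1) to both test vectors and simplifies the resulting expression in $\tau$, for each sign. Both papers write out the first step of OMP and leave the induction to the reader.

**The proof in Section 2** needs only the single estimate (2) to justify each selection. It uses no orthogonality lemma, no expansion of $\|Az\|^2$, no $\ell_1$ norm, no test vectors and no sign cases. It includes the induction and applies unchanged over $\mathbb C$.

It also explains the two constants. Bounding each of $\|(z-g)_T\|$ and $|g_j|$ in (3) by $\delta\|z\|$ gives $1\le(1+\sqrt K)\delta$, which is exactly the Mo–Shen threshold. But these two quantities are the lengths of orthogonal parts of one vector of length at most $\delta\|z\|$. Using this replaces $1+\sqrt K$ by $\sqrt{1+K}$.

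**Credit.** The ingredients are standard. The induction that keeps the error supported in $T$ is as in Tropp [9]. Davenport and Wakin [2] analyze OMP by viewing the correlations as an entrywise approximation to the unrecovered signal. Inequality (2) is the usual operator-norm form of definition (1). Foucart's analysis of hard thresholding pursuit [10] uses that form and merges errors on disjoint index sets by Cauchy–Schwarz. I have not seen these ingredients combined as in (3) to prove Theorem 1.

## 5. A by-product: the exact threshold under $\ell_\infty$-bounded noise

Let $y=Ax+v$, where $x$ is $K$-sparse with nonempty support $T$ and $\|A^*v\|_\infty\le\varepsilon$. Write $\delta=\delta_{K+1}$, and assume $\rho:=\sqrt{K+1}\,\delta<1$.

Wen et al. [8, Theorem 2] proved that OMP, with a residual-based stopping rule, recovers $T$ if

$$
\min_{i\in T}|x_i|>\frac{2\varepsilon}{1-\rho}\left(1+\sqrt{\frac{(1+\delta_2)K}{1-\delta}}\right).
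$$

They also showed that recovery in $K$ steps can fail below $2\varepsilon/(1-\rho)$ [8, Theorem 4], and asked whether this gap of order $\sqrt K$ can be bridged.

The argument of (3) closes the gap when OMP is run for $|T|$ steps. We make no claim about stopping rules. The conditions of [8] were later refined in [11], whose full text I have not consulted, so I do not claim priority over that paper for this by-product.

**Theorem 3.** *If $\min_{i\in T}|x_i|>2\varepsilon/(1-\rho)$, then the first $|T|$ steps of OMP select exactly $T$, however ties are broken. For every $K\ge1$, $\varepsilon>0$ and $0\le\delta<1/\sqrt{K+1}$, this threshold cannot be lowered.*

*Proof.* Suppose $\Omega\subsetneq T$, and let $j$ be the next index. As before, put $z=x-\hat x$ and $U=T\cup\{j\}$. Define

$$
R=T\setminus\Omega,\qquad k=|R|\ge1,\qquad l=|\Omega|,\qquad \mu=\|z_R\|/\sqrt k.
$$

Since $z_R=x_R$, the hypothesis gives $2\varepsilon<(1-\rho)\mu$. Let $h=z-A^*Az$. Then

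$$
z=h+g-A^*v,\qquad \|h_U\|\le\delta\|z\|,
$$

where the inequality holds for the same reason as (2).

We first bound $q:=\|h_{U\setminus\Omega}\|$. Since $g_\Omega=0$ and $\varepsilon\le\mu/2$,

$$
\|z_\Omega\|^2\le2\|h_\Omega\|^2+2l\varepsilon^2\le2\|h_\Omega\|^2+l\mu^2/2.
$$

Therefore

$$
\|h_\Omega\|^2+q^2\le\delta^2\|z\|^2\le2\delta^2\|h_\Omega\|^2+\delta^2\mu^2(k+l/2).
$$

As $2\delta^2<1$, this gives $q^2\le\delta^2\mu^2(k+l/2)$. Also $(k+1)(k+l/2)\le k(k+1+l)\le k(K+1)$, so

$$
\sqrt{k+1}\;q\le\sqrt k\,\rho\mu .
$$

Now suppose $j\notin R$. If $j\in\Omega$, then $g_j=0$ and $q=\|h_R\|$. If $j\notin T$, then $|g_j|\le|h_j|+\varepsilon$ and $q^2=\|h_R\|^2+|h_j|^2$. In either case, as in (3),

$$
\begin{aligned}
\sqrt k\,\mu=\|z_R\|&\le\|h_R\|+\sqrt k\,|g_j|+\sqrt k\,\varepsilon\\
&\le\sqrt{k+1}\,q+2\sqrt k\,\varepsilon
\le\sqrt k\,(\rho\mu+2\varepsilon)<\sqrt k\,\mu .
\end{aligned}
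$$

This contradiction shows that $j\in R$, and induction proves the first assertion.

For sharpness, take the matrix of Section 3 with the given $\delta$, and the signal $(a,\dots,a,0)$ with $a>0$. Since $A$ is invertible, we can choose $v$ with $A^*v=\varepsilon(-1,\dots,-1,1)$. By (4), the first step has $g_i=a(1-t)-\varepsilon$ for $i\le K$, and $g_{K+1}=aKt+\varepsilon$. Hence, for $i\le K$,

$$
g_{K+1}+g_i>0,\qquad g_{K+1}-g_i=2\varepsilon-a(1-\rho).
$$

So the wrong index $K+1$ is a maximizer when $a\le2\varepsilon/(1-\rho)$, and the only maximizer when this inequality is strict. ∎
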